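# Relative phantom maps out of a suspension: a proof by König's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iriye, Kishimoto and Matsushita gave a rational homology condition under which every relative phantom map out of a suspension is the sum of a map that lifts and an ordinary phantom map. We give a short direct proof. The partial lifts form a tree, the classical difference class shows that the tree is finitely branching, and König's lemma supplies an infinite branch. The proof uses no $\lim^1$, no profinite completion and no earlier result on phantom maps. It also removes the hypothesis on the target space.

## 1. Introduction

Spaces, maps and homotopies are based. The $n$-skeleton of a CW complex $Z$ is $Z^n$, and $Z$ has *finite type* if all its skeleta are finite. Let $\mathcal F$ be the class of connected CW complexes whose groups $\pi_n$ are finitely generated for $n\ge2$.

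Fix a map $\varphi\colon B\to Y$. As in [IKM, §3], the source of a relative phantom map is always a connected CW complex of finite type. Given $f\colon Z\to Y$, a *lift over $Z^n$* is a map $a\colon Z^n\to B$ with $\varphi a\simeq f|_{Z^n}$. The homotopy is not part of the data. The map $f$ is a *relative phantom map to $\varphi$* if it has a lift over every skeleton. It is a *phantom map* if it is null-homotopic on every skeleton. Put
$$q(\varphi)=\{\,n\ge 2 \mid \varphi_*\colon \pi_n(B)\otimes\mathbb Q\to\pi_n(Y)\otimes\mathbb Q\text{ is not injective}\,\}.$$

**Theorem A.** *Let $X$ be a connected CW complex of finite type, let $B\in\mathcal F$, and let $\varphi\colon B\to Y$ be a map. Suppose that $H_{n-1}(X;\mathbb Q)=0$ for all $n\in q(\varphi)$. Then every relative phantom map $f\colon\Sigma X\to Y$ to $\varphi$ is relatively trivial, that is,*
$$[f]=[\varphi g]+[p]\quad\text{in }[\Sigma X,Y]$$
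*for some map $g\colon \Sigma X\to B$ and some phantom map $p\colon\Sigma X\to Y$.*

With the additional hypothesis $Y\in\mathcal F$, this is the main theorem of Iriye, Kishimoto and Matsushita [IKM, Theorems 1.7 and 5.9].

### Previous work

Let $F$ be the homotopy fibre of $\varphi$, and let $\mathrm{Ph}$ denote the set of homotopy classes of phantom maps. The proof in [IKM] uses the Milnor sequence and three applications of the six-term $\lim$–$\lim^1$ sequence for towers of groups. These reduce the theorem to the surjectivity of
$$\mathrm{Ph}(X,\Omega Y)\longrightarrow \mathrm{Ph}(X,F).\tag{1}$$
Surjectivity is then deduced from the Roitberg–Touhey description of phantom maps in terms of Sullivan's profinite completion [RT].

When $q(\varphi)$ is empty, the surjectivity of (1) also follows from a theorem of McGibbon and Roitberg [MR, Theorem 2], proved with $\lim^1$. Kihara [K, Corollary 1.2(2)] later gave a short derivation of the general surjectivity statement. It starts from his double-coset formula for phantom maps, which involves both rationalization and profinite completion. The routes to Theorem A that I know in the literature all pass through (1), and so depend on such a structure theorem.

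Inverse limits of finite sets have been used for other statements about relative phantom maps, in [IKM, §6] and by Kishimoto and Matsushita [KM]. The compactness step below is the same idea. The closest result is [KM, Proposition 1.4]. Under a condition on the action of $\pi_1(B)$, it produces a lift on all of $Z$ if $H^n(Z;\mathbb Q)=0$ whenever $\pi_{n+1}(Y,B)\otimes\mathbb Q\neq0$. That hypothesis involves the cokernel of $\varphi_*\otimes\mathbb Q$ as well as its kernel. In the setting of Theorem A, the groups $H^n(Z;\pi_{n+1}(Y,B))$ that bound the choices in their argument can be infinite.

### What is new

We count partial lifts only as homotopy classes of maps into $B$. The key observation is that two lifts of the same map cannot be distinguished on spheres after composing with $\varphi$. If the rational homology of the source is spanned by spheres, this forces their difference class to be torsion, whatever the cokernel of $\varphi_*$ may be. The result is the following.

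**Theorem B.** *Let $Z$ be a simply connected CW complex of finite type, let $B\in\mathcal F$, and let $\varphi\colon B\to Y$ be a map. Suppose that for every $n\geq 2$ with $H_n(Z;\mathbb Q)\neq0$:*

1. *the Hurewicz map $h\colon\pi_n(Z)\to H_n(Z)$ is rationally surjective;*
2. *the map $\varphi_*\colon\pi_n(B)\to\pi_n(Y)$ is rationally injective.*

*If $f\colon Z\to Y$ has a lift over every skeleton, then there is a single map $g\colon Z\to B$ whose restriction to every skeleton is a lift.*

Section 2 proves Theorem B. For suspensions, condition 1 is classical, and Theorem A follows at once. Section 3 gives this deduction, together with a proof of the classical fact.

## 2. Proof of Theorem B

### The difference class

We recall the one tool we need from elementary obstruction theory ([E]; see [W, Chapter V, §5]).

Let $B$ be simply connected, let $n\ge2$, and let $a,b\colon Z^{n+1}\to B$ agree on $Z^{n-1}$. On each $n$-cell, $a$ and $b$ fit together to give a map $S^n\to B$. The resulting cellular cochain is a cocycle, because both maps are defined on $Z^{n+1}$. Its class is the *difference class*
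$$d(a,b)\in H^n(Z^{n+1};\pi_nB)=H^n(Z;\pi_nB).$$
It has two standard properties.

* **(D1)** If $d(a,b)=d(a,c)$, then $b|_{Z^n}\simeq c|_{Z^n}$.
* **(D2)** $\langle d(a,b),h(\alpha)\rangle=b_*\alpha-a_*\alpha$ for all $\alpha\in\pi_n(Z^{n+1})=\pi_n(Z)$.

For (D1), additivity gives $d(b,c)=0$, which is Eilenberg's criterion for a homotopy on $Z^n$ relative to $Z^{n-2}$. Property (D2) is the definition when $Z=S^n$ and $\alpha$ is the identity. It follows in general by naturality under a cellular representative of $\alpha$.

### The proof

The skeleta $Z^n$ are simply connected for $n\geq 2$, so every lift over them factors through the universal cover of $B$. Replacing $B$ by this cover, we may assume that $B$ is simply connected.

For $n\ge1$ put
$$T_n=\{\,[a|_{Z^n}] \;:\; a\text{ is a lift over }Z^{n+1}\,\}\subset[Z^n,B].$$
Each $T_n$ is nonempty, and restriction maps $T_n$ to $T_{n-1}$ for $n\ge 2$. The set $T_1$ has one element, since $B$ is simply connected. Thus the $T_n$ are the levels of an infinite rooted tree.

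**Claim.** *For $n\ge 2$, the fibres of $T_n\to T_{n-1}$ are finite.*

Fix a lift $a$ over $Z^{n+1}$. By the homotopy extension property, every element in the same fibre as $[a|_{Z^n}]$ has the form $[b|_{Z^n}]$, where $b$ is a lift over $Z^{n+1}$ that agrees with $a$ on $Z^{n-1}$. By (D1), it suffices to show that $d(a,b)$ takes only finitely many values as $b$ varies.

Consider the homomorphism
$$\lambda=\langle d(a,b),-\rangle\colon H_n(Z)\to\pi_n(B).$$
Since $\varphi a\simeq f|_{Z^{n+1}}\simeq\varphi b$, property (D2) gives
$$\varphi_*\circ\lambda\circ h=(\varphi b)_*-(\varphi a)_*=0.$$
It follows that $\lambda\otimes\mathbb Q=0$. This is clear if $H_n(Z;\mathbb Q)=0$. Otherwise it holds because $h$ is rationally surjective and $\varphi_*$ is rationally injective.

So $\lambda$ belongs to $\operatorname{Hom}(H_nZ,\operatorname{Tors}\pi_nB)$. By the universal coefficient theorem, $\lambda$ determines $d(a,b)$ up to an element of $\operatorname{Ext}(H_{n-1}Z,\pi_nB)$. Both of these groups are finite, because $H_nZ$, $H_{n-1}Z$ and $\pi_nB$ are finitely generated. This proves the claim.

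König's lemma says that an infinite, finitely branching rooted tree has an infinite branch. Hence there are classes $u_n\in T_n$ with $u_n|_{Z^{n-1}}=u_{n-1}$. Using the homotopy extension property, choose representatives $g_n\colon Z^n\to B$ inductively so that $g_n|_{Z^{n-1}}=g_{n-1}$. Their union is a map $g\colon Z\to B$. Each $g|_{Z^n}$ is a lift, since its class lies in $T_n$. ∎

## 3. Suspensions

The following fact is classical; see Berstein [B] or [FHT, §24].

**Lemma.** *If $X$ is a connected CW complex of finite type and $Z=\Sigma X$, then $h\colon \pi_n(Z)\to H_n(Z)$ is rationally surjective for every $n\ge2$.*

**Proof of Theorem A.** The complex $Z=\Sigma X$ is simply connected and of finite type, and $H_n(Z;\mathbb Q)\cong H_{n-1}(X;\mathbb Q)$ for $n\ge2$. Condition 1 of Theorem B is the Lemma, and condition 2 is the hypothesis on $q(\varphi)$. So there is a map $g\colon\Sigma X\to B$ such that $\varphi g$ and $f$ are homotopic on each skeleton $\Sigma X^m$.

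Put $[p]=-[\varphi g]+[f]$. Restriction $[\Sigma X,Y]\to[\Sigma X^m,Y]$ is a group homomorphism, so $p$ is null-homotopic on every skeleton. Thus $p$ is a phantom map and $[f]=[\varphi g]+[p]$. ∎

For completeness we prove the Lemma. We use the familiar rational approximation of a loop space by a product of odd spheres and loop spaces of odd spheres. The inputs are the following theorems of Serre.

* **(S1)** A simply connected CW complex of finite type has finitely generated homotopy groups. If $m$ is odd, then $\pi_k(S^m)$ is finite for $k\ne m$ [Se1].
* **(S2)** A map of connected simple spaces that is an isomorphism on $\pi_k\otimes\mathbb Q$ for all $k\le m$ is surjective on $H_m(-;\mathbb Q)$.

Statement (S2) is the rational Whitehead theorem. See [Se2] for simply connected spaces. For simple spaces, it is the ordinary Whitehead theorem applied to the rationalized map [HMR, Chapter II].

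**Proof of the Lemma.** Choose maps $\alpha_i\colon S^{n_i}\to Z$, for $1\le i\le r$, that represent a basis of $\bigoplus_{2\le k\le n}\pi_k(Z)\otimes\mathbb Q$. Define $e_i\colon M_i\to\Omega S^{n_i}$ as follows.

* If $n_i$ is odd, let $M_i=\Omega S^{n_i}$ and let $e_i$ be the identity.
* If $n_i$ is even, let $M_i=S^{n_i-1}$ and let $e_i$ be adjoint to the identity of $S^{n_i}$.

By (S1), $\pi_*(M_i)\otimes\mathbb Q$ is one-dimensional and lies in degree $n_i-1$. The map $\Omega\alpha_i\circ e_i$ sends a generator to the adjoint of $\alpha_i$.

Put $P=M_1\times\dots\times M_r$, and let $\mu\colon P\to\Omega Z$ be the loop product of the maps $\Omega\alpha_i\circ e_i\circ\mathrm{pr}_i$. Loop multiplication induces addition on homotopy groups, so $\mu$ is an isomorphism on $\pi_k\otimes\mathbb Q$ for $k\le n-1$. Both spaces are connected and simple. By (S2), $\mu$ is surjective on $H_{n-1}(-;\mathbb Q)$.

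Since $Z=\Sigma X$, the evaluation map $\Sigma\Omega Z\to Z$ has a right inverse, namely the suspension of $X\to\Omega\Sigma X$. Therefore the adjoint
$$\hat\mu\colon\Sigma P\xrightarrow{\ \Sigma\mu\ }\Sigma\Omega Z\longrightarrow Z$$
is surjective on $H_n(-;\mathbb Q)$.

The adjoint of a loop product is the sum of the adjoints. So $\hat\mu$ is a sum of $r$ maps, the $i$th of which factors through $\alpha_i\colon S^{n_i}\to Z$. A sum of maps induces the sum of the induced maps on reduced homology. Hence $H_n(Z;\mathbb Q)$ is spanned by the classes $h(\alpha_i)$ with $n_i=n$. ∎

## 4. Comparison with the earlier proofs

The proof above consists of the difference class, the universal coefficient theorem, König's lemma and the Lemma of Section 3. It never forms the homotopy fibre of $\varphi$, and it neither uses nor proves the surjectivity of (1).

Its only rational ingredient is the splitting of loop spaces, which we derived in the form needed. The earlier arguments also rely on this splitting. It accounts for the product of cohomology groups in the formula of [RT]. It appears in the proof of [K, Theorem 1.1] as the bijection
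$$[X,\Omega Y_{(0)}]\cong\prod_i H^i(X;\pi_{i+1}(Y)\otimes\mathbb Q).$$
Those arguments then need profinite completion and a classification of phantom maps as well. Here both are replaced by the identity $\varphi_*\circ\lambda\circ h=0$ and a finite count.

The argument also proves somewhat more. The target $Y$ is arbitrary, and Theorem B applies to every simply connected complex of finite type whose reduced rational homology is spanned by spheres, whether or not it is a suspension.

## References

Theorem numbers for [IKM], [K] and [KM] refer to the arXiv versions.

[B] I. Berstein, *Homotopy mod. C of spaces of category 2*, Comment. Math. Helv. 35 (1961), 9–14.

[E] S. Eilenberg, *Cohomology and continuous mappings*, Ann. of Math. 41 (1940), 231–251.

[FHT] Y. Félix, S. Halperin and J.-C. Thomas, *Rational Homotopy Theory*, Graduate Texts in Mathematics 205, Springer, 2001.

[HMR] P. Hilton, G. Mislin and J. Roitberg, *Localization of Nilpotent Groups and Spaces*, North-Holland, 1975.

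[IKM] K. Iriye, D. Kishimoto and T. Matsushita, *Relative phantom maps*, Algebr. Geom. Topol. 19 (2019), 341–362; arXiv:1710.00475.

[K] H. Kihara, *Phantom maps and rational homotopy*, arXiv:2105.14446.

[KM] D. Kishimoto and T. Matsushita, *Relative phantom maps and rational homotopy*, arXiv:1907.12726.

[MR] C. A. McGibbon and J. Roitberg, *Phantom maps and rational equivalences*, Amer. J. Math. 116 (1994), 1365–1379.

[RT] J. Roitberg and P. Touhey, *The homotopy fiber of profinite completion*, Topology Appl. 103 (2000), 295–307.

[Se1] J.-P. Serre, *Homologie singulière des espaces fibrés. Applications*, Ann. of Math. 54 (1951), 425–505.

[Se2] J.-P. Serre, *Groupes d'homotopie et classes de groupes abéliens*, Ann. of Math. 58 (1953), 258–294.

[W] G. W. Whitehead, *Elements of Homotopy Theory*, Graduate Texts in Mathematics 61, Springer, 1978.
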